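\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newcommand{\Capa}{\operatorname{cap}}

\title[A critical dimension for Biane's theorem]{Boundary behaviour of operator-valued subordination functions: a critical dimension for Biane's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Biane proved that the subordination function of a free convolution with a semicircular law extends continuously to the real line, with H\"older exponent $1/3$. We determine when, and at what rate, this remains true for operator-valued free convolutions over $\ell^\infty(V)$ whose variance is carried by a graph of bounded degree, that is, for the limits of deformed random band matrices. The optimal modulus of continuity at a vertex is, up to constants, the fourth root of a nonlinear capacity. Boundary values exist for all initial distributions if and only if the graph is $4$-parabolic. On $\mathbb Z^d$ the optimal H\"older exponent is $(4-d)/12$ for $d\le3$, the modulus is logarithmic for $d=4$, and for $d\ge5$ boundary values can fail to exist.
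\end{abstract}

\maketitle

\section{Introduction}

Adding a large Gaussian matrix to a deterministic one smooths its spectrum. The precise form of this principle is due to Biane \cite{Biane}: the Cauchy transform and the subordination function of the free convolution of a measure $\nu$ with a semicircular law extend continuously to the real line, and satisfy a H\"older estimate of exponent $1/3$ which does not depend on $\nu$. When the variance of the Gaussian entries depends on their position, as in a band matrix, the limit is an operator-valued free convolution \cite{Voi,Shl}. Its subordination function $\omega$ is defined on the upper half-plane of a C${}^*$-algebra $\mathcal B$.

Belinschi \cite{Bel} extended Biane's description of the range of $\omega$ to this setting, at a positive distance from the boundary of the half-plane. He also studied the Julia--Carath\'eodory derivative at a boundary point, under the hypothesis that $\omega$ has a limit there along a sequence. This leaves the question of whether $\omega$ has boundary values, and of how regular they are. Ajanki, Erd\H os and Kr\"uger \cite{AEK1,AEK2} and Alt, Erd\H os and Kr\"uger \cite{AltEK} recovered the exponent $1/3$ under mean-field assumptions on the variance. Finite systems with nonsymmetric variance are studied in \cite{HSX}. For a band variance on a set $V$ these results do not give estimates uniform in the size of $V$, and they do not apply when $V$ is infinite.

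We answer the question for band variances on an arbitrary graph of bounded degree, with $\mathcal B=\ell^\infty(V)$. Theorem \ref{modulus} shows that the best modulus of continuity at a vertex $o$, valid for all initial distributions, is comparable to
$$
\inf\Big\{\sum_{j\sim k}(h_j-h_k)^4+\delta^{4/3}\sum_jh_j^4\colon h\text{ finitely supported},\ h_o=1\Big\}^{1/4}.
$$
For a single vertex this is Biane's $\delta^{1/3}$. On $\mathbb Z^d$ it is of order
$$
\delta^{1/4},\quad\delta^{1/6},\quad\delta^{1/12},\quad(\log1/\delta)^{-3/4}\qquad\text{for }d=1,2,3,4,
$$
and it does not tend to zero for $d\ge5$. Theorem \ref{iff} shows that more than uniformity is then lost. Either $\omega$ extends to a homeomorphism on the closed half-plane for every initial distribution, or there is an initial distribution for which $\omega$ has no radial limit at zero, even in a single coordinate. Thus Biane's continuity theorem holds on $\mathbb Z^d$ exactly when $d\le4$. The same mechanism gives a noncommutative Pick function with no boundary value at a free semicircular family.

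The upper bound joins a one-variable computation in the spirit of \cite{Biane} to the observation, central in \cite{AEK1,AEK2}, that the imaginary part of the solution bounds the linearized equation. We localize it with test functions, as is done for stable solutions of semilinear elliptic equations \cite{Far}. The lower bound starts from the construction of Hardy weights out of square roots of supersolutions \cite{DFP,KPP}. Our characterization concerns commutative $\mathcal B$ and initial variables commuting with $\mathcal B$. We do not obtain one for general $\mathcal B$.

Section 2 fixes the setting. The modulus of continuity is found in Section 3, and the existence of boundary values is treated in Section 4.

\section{Convolutions, stable points and capacities}

\subsection{Band variances and subordination}
Let $V$ be a finite or countable set and $\mathcal B=\ell^\infty(V)$. Operations on functions on $V$, and inequalities between them, are understood coordinatewise. We write $\mathbb H^+(\mathcal B)=\{b\in\mathcal B\colon\inf_j\Im b_j>0\}$.

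\begin{defn}
A \emph{band variance} with bound $D$ is a symmetric matrix $S=(s_{jk})_{j,k\in V}$ such that
$$
s_{jk}\in\{0\}\cup[1,\infty),\qquad s_{jj}\ge1,\qquad\sum_ks_{jk}\le D,
$$
and such that the graph in which $j\sim k$ when $j\ne k$ and $s_{jk}\neq0$ is connected.
\end{defn}

The number $1$ is only a normalization. Every vertex has fewer than $D$ neighbours, and the matrix $S_0=S-I$ has nonnegative entries.

An \emph{initial distribution} is a family $\nu=(\nu_j)_{j\in V}$ of probability measures supported in a common compact interval. It is the $\mathcal B$-valued distribution of a selfadjoint element of $\prod_jL^\infty(\nu_j)$. Call $w\in\mathcal B$ \emph{admissible} if $w_j\in\mathbb C^+\cup(\mathbb R\setminus\operatorname{supp}\nu_j)$ for all $j$. For such $w$ put
$$
G(w)_j=\int\frac{d\nu_j(t)}{w_j-t},\qquad\ell(w)_j=\int\frac{d\nu_j(t)}{|w_j-t|^2},\qquad H(w)=w+SG(w).
$$
The function $\ell(w)$ is bounded away from zero. We have $-\Im G(w)=\ell(w)\Im w$ and, by the Cauchy--Schwarz inequality,
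\begin{equation}\label{CS}
|G(w)|^2\le\ell(w),\qquad|G(w)-G(w')|^2\le\ell(w)\ell(w')|w-w'|^2.
\end{equation}

We use the following known fact (\cite[Theorem 8.4]{ABFN}; see also \cite{HRS} and \cite[Section 2]{Bel}). For each $b\in\mathbb H^+(\mathcal B)$ there is exactly one $\omega(b)\in\mathbb H^+(\mathcal B)$ with $H(\omega(b))=b$, and $m(b)=G(\omega(b))$ is the Cauchy transform of the free convolution of $\nu$ with the $\mathcal B$-valued semicircular distribution of variance $S$. Thus
\begin{equation}\label{sub}
\omega(b)=b-Sm(b).
\end{equation}
For scalar $b=z\in\mathbb C^+$, the coordinate $m_j(z)$ is the Cauchy transform of a probability measure $\mu_j$, the local density of states at $j$.

Free convolution powers lead to the same equation. If $\lambda=(\lambda_j)$ consists of centered measures of variance one, then $1/G_{\lambda_j}(z)-z=-G_{\nu_j}(z)$ for probability measures $\nu_j$, and $\omega$ is the subordination function of $\lambda^{\boxplus(I+S)}$. All our statements about $\omega$ therefore apply to these powers.

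\subsection{Stable points}
For a real function $W$ on $V$, we write $S\preceq W$ if $\langle f,Sf\rangle\le\sum_jW_jf_j^2$ for all finitely supported real $f$. If $u$ is real and $\chi$ is real and finitely supported, the symmetry of $S$ gives
\begin{equation}\label{ground}
\sum_j\chi_j^2u_j(Su)_j-\langle\chi u,S(\chi u)\rangle=\mathcal E_u(\chi):=\frac12\sum_{j,k}s_{jk}u_ju_k(\chi_j-\chi_k)^2.
\end{equation}
The same identity holds with $S_0$ on the left. In particular, $S\preceq Su/u$ whenever $u>0$.

We call an admissible $w$ \emph{stable} if $S\preceq1/\ell(w)$. Testing on one vertex shows that then $\ell(w)\le1$, so that $|G(w)|\le1$. The function $v=-\Im m(b)$ is bounded away from zero, and the imaginary part of \eqref{sub} reads
\begin{equation}\label{Im}
v/\ell(\omega(b))=\Im b+Sv.
\end{equation}
Hence every $\omega(b)$ is stable. It follows that
\begin{equation}\label{Lip}
|m(b)|\le1,\qquad|m(b)-m(b')|\le|\omega(b)-\omega(b')|.
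\end{equation}
In particular, each $\mu_j$ has a density bounded by $1/\pi$.

\subsection{Capacities}
For real $h$ on $V$ let $E(h)=\frac12\sum_{j,k}s_{jk}(h_j-h_k)^4$. For $o\in V$ and $\delta\ge0$ define
$$
\Capa_\delta(o)=\inf\Big\{E(h)+\delta^{4/3}\sum_jh_j^4\colon h\text{ finitely supported},\ h_o=1\Big\}.
$$
By truncation one may assume $0\le h\le1$. Clearly $\Capa_\delta(o)\downarrow\Capa_0(o)$ as $\delta\downarrow0$. The graph is called \emph{$4$-parabolic} \cite{Yam} if $\Capa_0(o)=0$. This does not depend on $o$, because $|h_j-h_k|\le E(h)^{1/4}$ for $j\sim k$.

\section{The modulus of continuity of $\omega$}

By \eqref{sub} and \eqref{Lip}, the regularity of $\omega$ is equivalent to that of $m$. Let
$$
\Omega_o(\delta)=\sup|m_o(b)-m_o(b')|,
$$
the supremum being over all initial distributions and all $b,b'\in\mathbb H^+(\mathcal B)$ with $\|b-b'\|\le\delta$.

\begin{thm}\label{modulus}
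There is a constant $C$, depending only on $D$, such that for every band variance with bound $D$, every $o\in V$ and every $\delta\in(0,1]$,
$$
C^{-1}\Capa_\delta(o)^{1/4}\le\Omega_o(\delta)\le C\Capa_\delta(o)^{1/4}.
$$
The lower bound remains true if the supremum is restricted to scalar $b,b'$ and to symmetric two-point measures $\nu_j$ supported in $[-C,C]$.
\end{thm}

We prove the upper bound for arbitrary stable points, since this will be needed in Section 4.

\begin{prop}\label{upper}
Let $w^1,w^2$ be stable and write $\ell^p=\ell(w^p)$ for $p=1,2$. Put
$$
\xi=|G(w^1)-G(w^2)|,\quad e=|H(w^1)-H(w^2)|,\quad q=\sqrt{(1/\ell^1-1)(1/\ell^2-1)}.
$$
Then
\begin{equation}\label{point}
q\xi+\tfrac12\xi^3\le S_0\xi+e.
\end{equation}
Moreover, for finitely supported real $\chi$ and finitely supported $h\ge0$,
\begin{align}
\frac12\sum\chi^2\xi^4&\le\mathcal E_\xi(\chi)+\sum\chi^2e\xi,\label{cacc}\\
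\sum h^4\xi^4&\le C\Big(E(h)+\sum e^{4/3}h^4\Big),\label{four}
\end{align}
where $C$ depends only on $D$.
\end{prop}

\begin{proof}
Fix a vertex and suppress it from the notation. Let $r_p(t)=(w^p-t)^{-1}$ and $\alpha=\int r_1r_2\,d\nu$, so that $G(w^1)-G(w^2)=-\alpha(w^1-w^2)$. From $H(w)=w+G(w)+S_0G(w)$ we obtain
$$
|1-\alpha|\,|w^1-w^2|\le S_0\xi+e.
$$
Both $r_1$ and $r_2$ have nonpositive imaginary part, so $|r_1-\overline{r_2}|\ge|r_1-r_2|$. Therefore
\begin{align*}
|1-\alpha|\ge1-\Re\alpha&=\frac{(1-\ell^1)+(1-\ell^2)}2+\frac12\int|r_1-\overline{r_2}|^2\,d\nu\\
&\ge\sqrt{(1-\ell^1)(1-\ell^2)}+\tfrac12\xi^2.
\end{align*}
By \eqref{CS}, $|w^1-w^2|\ge\xi/\sqrt{\ell^1\ell^2}$. Since $\ell^1\ell^2\le1$, these inequalities give \eqref{point}.

Stability says that $S_0\preceq W^p:=1/\ell^p-1$. For finitely supported $f\ge0$ and any positive function $\theta$ we have $2f_jf_k\le(f\theta)_j(f\theta)_k+(f/\theta)_j(f/\theta)_k$. As $S_0$ has nonnegative entries,
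$$
\langle f,S_0f\rangle\le\frac12\sum f^2\,(\theta^2W^1+\theta^{-2}W^2).
$$
The infimum over $\theta$ shows that $S_0\preceq q$. Multiply \eqref{point} by $\chi^2\xi$, sum over $V$ and use \eqref{ground}. The result is \eqref{cacc}.

Now take $\chi=h^2$, and put $I=\sum h^4\xi^4$ and $M=\sum e^{4/3}h^4$. We have $\xi\le2$ and
$$
(h_j^2-h_k^2)^2=(h_j-h_k)^4+4h_jh_k(h_j-h_k)^2.
$$
Since $\sum_{j,k}s_{jk}(h\xi)_j^2(h\xi)_k^2\le DI$, the Cauchy--Schwarz and H\"older inequalities turn \eqref{cacc} into
$$
\tfrac12I\le4E(h)+2\sqrt{2DI\,E(h)}+I^{1/4}M^{3/4}.
$$
This implies \eqref{four}.
\end{proof}

The lower bound requires three steps. We first find a function which satisfies an inequality of the form \eqref{cacc} and is large at $o$. We then turn it into a pair of real stable points. Finally we show that these points are boundary values of $\omega$.

\begin{lemma}\label{hardy}
Let $0\le\delta\le1$ and assume $\kappa=\Capa_\delta(o)>0$. There are a constant $K\ge1$, depending only on $D$, and a function $u\colon V\to(0,K]$ such that $u_o\ge\kappa^{1/4}$ and
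\begin{equation}\label{weight}
\delta+Su\le Ku,\qquad S\preceq\frac{\delta+Su}u-\frac{u^2}K.
\end{equation}
If $\delta>0$, then $u\ge\delta^{1/3}$, with equality outside a finite set.
\end{lemma}

\begin{proof}
Exhaust $V$ by finite sets containing $o$. On each of them, minimize the functional defining $\kappa$ among the functions supported in that set. The minimizers can be taken with values in $[0,1]$, so a subsequence converges pointwise to a function $h$ with $h_o=1$. The Euler--Lagrange equations pass to the limit and give
\begin{equation}\label{EL}
\sum_ks_{jk}(h_j-h_k)^3+\delta^{4/3}h_j^3=\kappa\,1_{\{o\}}(j),\qquad j\in V.
\end{equation}
(The value at $o$ is found by multiplying the finite equations by the minimizer and summing.) If $h_j=0$, then \eqref{EL} forces $h$ to vanish at all neighbours of $j$. By connectedness, $h>0$. If $\delta>0$, Fatou's lemma gives $h\in\ell^4(V)$.

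Let $c_{jk}=s_{jk}(h_j-h_k)^2$ and $g=\sqrt h$. We use the elementary relations
\begin{gather*}
(\chi_j-\chi_k)^2\ge\Big(\frac{\chi_j^2}{g_j}-\frac{\chi_k^2}{g_k}\Big)(g_j-g_k),\\
2\,\frac{g_j-g_k}{g_j}=\frac{h_j-h_k}{h_j}+\frac{(g_j-g_k)^2}{h_j}\ge\frac{h_j-h_k}{h_j}+\frac{(h_j-h_k)^2}4.
\end{gather*}
Multiply the first by $c_{jk}$, sum over $j$ and $k$, and insert the second and \eqref{EL}. This yields
$$
\kappa\chi_o^2+\frac14\sum_{j,k}s_{jk}(h_j-h_k)^4\chi_j^2\le\sum_{j,k}c_{jk}(\chi_j-\chi_k)^2+\delta^{4/3}\sum\chi^2.
$$
Define
$$
p_j=\max\Big\{\delta^{1/3},\ \max_{k\sim j}|h_j-h_k|,\ \kappa^{1/4}1_{\{o\}}(j)\Big\}.
$$
Then $c_{jk}\le s_{jk}p_jp_k$ and $\delta^{4/3}\le\delta p$, so the last inequality implies
\begin{equation}\label{p}
\sum p^4\chi^2\le8\,\mathcal E_p(\chi)+5\delta\sum p\chi^2.
\end{equation}
The test function $1_{\{o\}}$ shows that $\kappa\le D$, whence $p\le D^{1/4}$.

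It remains to make the ratios along edges bounded. Let $\rho=(4D)^{-1/4}$ and
$$
u_j=\max_k\rho^{\operatorname{dist}(j,k)}p_k.
$$
Then $u>0$, $p\le u\le D^{1/4}$, and $u_k\le u_j/\rho$ for $k\sim j$. As $\delta\le u$, the first part of \eqref{weight} follows. If $u_j>p_j$, then $j$ has a neighbour $j'$ with $u_j\le\rho u_{j'}$, and
$$
u_j^4\chi_j^2\le2\rho^4u_{j'}^4\chi_{j'}^2+2\sqrt D\,u_ju_{j'}(\chi_j-\chi_{j'})^2.
$$
The edges $\{j,j'\}$ are distinct, and each vertex occurs as $j'$ at most $D$ times. Hence
$$
\sum u^4\chi^2\le\sum p^4\chi^2+\frac12\sum u^4\chi^2+2\sqrt D\,\mathcal E_u(\chi).
$$
With \eqref{p} this gives $\sum u^4\chi^2\le K(\mathcal E_u(\chi)+\delta\sum u\chi^2)$. By \eqref{ground}, that is the second part of \eqref{weight}. If $\delta>0$, then $h$ vanishes at infinity, so $p$, and therefore $u$, equals $\delta^{1/3}$ outside a finite set.
\end{proof}

\begin{lemma}\label{twopoint}
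Let $u>0$ be bounded and satisfy \eqref{weight} for some $K\ge1$ and $\delta\ge0$. Put
$$
\varepsilon=(4K^3)^{-1/2},\qquad U=\varepsilon u,\qquad\beta=\varepsilon(\delta+Su),\qquad a=\sqrt{\beta^2+\beta/U},
$$
and let $\nu_j$ be the uniform distribution on $\{-a_j,a_j\}$. Then $a^2\le K+\|u\|^2$, the points $\pm\beta$ are admissible, $G(\mp\beta)=\pm U$ and $H(\mp\beta)=\mp\varepsilon\delta$. Moreover, $\ell^*:=\ell(\beta)=\ell(-\beta)$ satisfies
\begin{equation}\label{star}
\ell^*\ge a^{-2},\qquad\frac1{\ell^*}\ge\frac{\delta+Su}u-\frac{u^2}{2K},\qquad S\preceq\frac1{\ell^*}-\frac{u^2}{2K}.
\end{equation}
\end{lemma}

\begin{proof}
We have $\beta/U\le K$ and $2\beta^2\le2\varepsilon^2K^2u^2=u^2/(2K)$. Since $G(w)=w/(w^2-a^2)$ and $a^2-\beta^2=\beta/U>0$, the values of $G$ and $H$ are as stated. Also
$$
\ell^*=\frac{a^2+\beta^2}{(a^2-\beta^2)^2}=\frac U\beta\,(1+2U\beta).
$$
Thus $\ell^*\ge U/\beta\ge a^{-2}$ and $1/\ell^*\ge\beta/U-2\beta^2$. Together with \eqref{weight} this proves \eqref{star}.
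\end{proof}

A real stable point need not be a boundary value of $\omega$; Section 4 rests on this fact. The next lemma gives a sufficient condition. Its proof is a horodisc argument, as in Julia's lemma and \cite[Section 4]{Bel}.

\begin{lemma}\label{julia}
Let $w$ be real and admissible, and $\ell=\ell(w)$. Assume that there are $c>0$, a finite set $F\subseteq V$ and a bounded function $\varphi\ge0$ such that
$$
S\preceq1/\ell-c,\qquad\varphi/\ell-S\varphi\ge c\ \text{ outside }F.
$$
Then $\|m(H(w)+iy)-G(w)\|\to0$ as $y\downarrow0$.
\end{lemma}

\begin{proof}
Let $\Phi f=\ell\cdot Sf$. On $\ell^2(V)$ this operator is similar to $\ell^{1/2}S\ell^{1/2}$, whose entries are nonnegative and whose norm is therefore at most $1-c\inf\ell$. So $g=\sum_{n\ge0}\Phi^n1_F$ is bounded and nonnegative, and $g-\Phi g=1_F$. For large $L$, the bounded function $\psi=\varphi+Lg$ satisfies $\inf(\psi-\Phi\psi)>0$. Hence $\Phi$ has spectral radius less than one on $\ell^\infty(V)$.

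Write $\omega$ and $m$ for the values at $H(w)+iy$. Put $v=-\Im m$, $\xi=|m-G(w)|$ and $J=\xi^2/v$. The function $J$ is bounded. We have $\omega-w=iy-S(m-G(w))$ and $\Im\omega=y+Sv$. By \eqref{CS} and the Cauchy--Schwarz inequality,
$$
J\le\ell\,\frac{|\omega-w|^2}{\Im\omega}\le\ell\,\frac{(y+S\xi)^2}{y+Sv}\le\ell\,(y+SJ)\le y+\Phi J.
$$
Therefore $\|J\|=O(y)$. As $G(w)$ is real, $v\le\xi$, and so $\xi\le J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{modulus}]
The upper bound is \eqref{four} for $w^1=\omega(b)$ and $w^2=\omega(b')$. For the lower bound, note that $\Capa_\delta(o)\ge\delta^{4/3}>0$. Take $u$ from Lemma \ref{hardy} and $\nu$ from Lemma \ref{twopoint}. By \eqref{star},
$$
S\preceq1/\ell^*-\delta^{2/3}/(2K),\qquad u/\ell^*-Su\ge\delta-u^3/(2K),
$$
and the last quantity is at least $\delta/2$ outside a finite set. Lemma \ref{julia} applies to $w=\mp\beta$ with $\varphi=u$. It gives $m(\mp\varepsilon\delta+iy)\to\pm\varepsilon u$ as $y\downarrow0$. Since $2\varepsilon\le1$, we conclude that $\Omega_o(\delta)\ge2\varepsilon\Capa_\delta(o)^{1/4}$.
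\end{proof}

\begin{cor}\label{Zd}
Let $S$ be a band variance of finite range on $\mathbb Z^d$ for which nearest neighbours are joined by edges. Then, for $0<\delta\le1/2$ and uniformly in $o$,
$$
\Omega_o(\delta)\asymp\begin{cases}\delta^{(4-d)/12},&d\le3,\\(\log1/\delta)^{-3/4},&d=4,\\1,&d\ge5.\end{cases}
$$
\end{cor}

\begin{proof}
Take $o=0$ and $R=\delta^{-1/3}$, so that $\delta^{4/3}=R^{-4}$. The function $(1-|j|/R)_+$ gives $\Capa_\delta(0)\le CR^{d-4}$. For $d=4$, the function
\begin{equation}\label{logcut}
h_j=\Big(1-\frac{\log(1+|j|)}{\log(1+R)}\Big)_+
\end{equation}
gives $\Capa_\delta(0)\le C(\log R)^{-3}$. In all dimensions $\Capa_\delta(0)\le D$.

Conversely, let $h_0=1$ and $Q=E(h)+R^{-4}\sum h^4$. Join $0$ to each point of the ball of radius $R$ by a lattice path which stays within a bounded distance of the segment. An edge at distance $r$ from $0$ lies on a fraction at most $C(1+r)^{1-d}$ of these paths. Averaging over the paths and applying H\"older's inequality, we get
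$$
1\le CR^{-d/4}\|h\|_4+C\Big(\sum_{1\le r\le R}r^{(1-d)/3}\Big)^{3/4}E(h)^{1/4}.
$$
The right side is at most $CQ^{1/4}$ times $R^{(4-d)/4}$, $(\log R)^{3/4}$ or $1$, according as $d\le3$, $d=4$ or $d\ge5$. Now apply Theorem \ref{modulus}.
\end{proof}

\begin{remark}{\rm\
\begin{enumerate}
\item The upper bounds pass to the densities of the measures $\mu_j$ by Stieltjes inversion. The exponents are optimal for the densities too. Indeed, by the Plemelj--Privalov theorem, a uniform H\"older bound of exponent less than one for densities supported in a fixed interval implies one of the same exponent for their Cauchy transforms.
\item For finite $V$, the measure $\mu_j$ is the limit as $N\to\infty$ of the spectral measure of $A_N+H_N$ averaged over the $j$-th block. Here $H_N$ is Gaussian, with $N\times N$ blocks whose entries have variance $s_{jk}/N$, and $A_N$ is diagonal, with limiting law $\nu_j$ on the $j$-th block \cite{Shl}. The test functions above show that the upper bounds of Corollary \ref{Zd} hold on discrete tori, with constants independent of their size.
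\item A two-point measure at $j$ can be replaced by point masses at two copies of $j$. Our examples are thus solutions of the quadratic vector equation of \cite{AEK1,AEK2} on $V\times\{0,1\}$.
\end{enumerate}}
\end{remark}

\section{The boundary values of $\omega$}

\subsection{A necessary and sufficient condition}
The initial distribution used for the lower bound in Theorem \ref{modulus} depends on $\delta$. So that theorem leaves open whether each individual $\omega$ might still be continuous when $\Capa_0(o)>0$. The next result settles this. We give the closed half-plane $\{b\in\mathcal B\colon\Im b\ge0\}$ the topology of pointwise convergence.

\begin{thm}\label{iff}
Let $S$ be a band variance and $o\in V$. The following are equivalent.
\begin{enumerate}
\item[(a)] The graph of $S$ is $4$-parabolic.
\item[(b)] For every initial distribution, $\omega$ extends to a homeomorphism from the closed half-plane onto its image.
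\item[(c)] For every initial distribution, $\lim_{y\downarrow0}\omega_o(iy)$ exists.
\end{enumerate}
When they hold, every $\mu_j$ has a continuous density.
\end{thm}

\begin{proof}
Assume (a). For each $j$ there are finitely supported $h\ge0$ with $h_j=1$ and $E(h)$ arbitrarily small. By \eqref{four}, $|m_j(b)-m_j(b')|$ is small as soon as $b$ and $b'$ are close enough on the support of such an $h$. So $m$, and with it $\omega=b-Sm$, extends continuously to the closed half-plane, and the densities are continuous. The relations \eqref{sub} and \eqref{Lip} persist. They give $|b-b'|\le(I+S)|\omega(b)-\omega(b')|$, which proves (b). Clearly (b) implies (c).

Now assume that (a) fails. Then $V$ is infinite. By \eqref{Lip}, it is enough to find $\nu$ for which $m_o(iy)$ has no limit. We shall construct a Cantor set of initial distributions, each having two real stable solutions of $H(w)=0$. Which of the two is the boundary value will depend on the behaviour of $\nu$ at infinity.

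\smallskip
\emph{Step 1: a maximal weight.} Apply Lemma \ref{hardy} with $\delta=0$ and divide the resulting function by $\sqrt K$. We obtain a bounded $u^0>0$ such that
$$
W:=Su^0/u^0-(u^0)^2
$$
is bounded and $S\preceq W$. In particular $W\ge1$. Call a bounded function $v\ge0$ a \emph{subsolution} if $Wv+v^3\le Sv$. The function $u^0$ is one, and all subsolutions are bounded by $\sqrt D$. Their pointwise supremum $u$ is again a subsolution. It satisfies $Wu+u^3=Su$, since otherwise it could be increased at one vertex. Thus $u>0$, and $u$ satisfies \eqref{weight} with $\delta=0$ and a suitable $K\ge1$.

We claim that for every $\gamma>0$ and every bounded $v\ge0$,
\begin{equation}\label{liouville}
(Su/u+\gamma u^2)\,v+v^3\le Sv\quad\Longrightarrow\quad v=0.
\end{equation}
Such a $v$ is a subsolution, so $\psi=v/u\le1$. The operator $Pf=S(uf)/Su$ is Markov, and $P\psi\ge(1+\gamma u^3/Su)\psi$. Choose an integer $N\ge6/\gamma$ and put $\phi=\psi^N$. By Jensen's inequality, $P\phi\ge(1+6u^3/Su)\phi$, that is, $S(u\phi)\ge(Wu+7u^3)\phi$. Since $(1+\phi)^3\le1+7\phi$, it follows that $u(1+\phi)$ is a subsolution. The maximality of $u$ gives $\phi=0$, which proves \eqref{liouville}.

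\smallskip
\emph{Step 2: the symmetric distribution.} Apply Lemma \ref{twopoint} to $u$ with $\delta=0$, so that $\beta=SU$. Denote the resulting initial distribution by $\nu^0$, and its functions by $\omega^0$ and $m^0$. By symmetry and uniqueness, $m^0(iy)=-iv^y$ with $0<v^y\le1$, and
$$
y+Sv^y=v^y\big(a^2+(y+Sv^y)^2\big).
$$
Any pointwise limit point $v$ of $v^y$ as $y\downarrow0$ satisfies $Sv=v(a^2+(Sv)^2)$. As $Sv\ge v$ and $a^2\ge Su/u+\varepsilon^2u^2$, \eqref{liouville} gives $v=0$. Hence
\begin{equation}\label{zero}
m^0(iy)\to0,\qquad\omega^0(iy)\to0\qquad\text{pointwise as }y\downarrow0.
\end{equation}
Also $\ell(\omega^0(iy))\le a^{-2}\le\ell^*$, because $\omega^0(iy)$ is purely imaginary.

\smallskip
\emph{Step 3: translations.} For $A\subseteq V$ put $c^A=\beta1_A-S(U1_A)$, and let $\nu^A_j$ be the translate of $\nu^0_j$ by $c^A_j$. We write $\omega^A$ and $m^A$ for the corresponding functions. We claim that
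\begin{equation}\label{finite}
m^A(iy)\to U1_A\quad\text{pointwise as }y\downarrow0,\quad\text{if }A\text{ is finite.}
\end{equation}
Let $F$ consist of $A$ and its neighbours. Define
$$
w^y=c^A-\beta\ \text{ on }A,\qquad w^y=c^A+\omega^0(iy)\ \text{ outside }A.
$$
In the rest of this step $G$, $H$ and $\ell$ refer to $\nu^A$. Since $\ell(w^y)\le\ell^*$, the point $w^y$ is stable by \eqref{star}. The function $G(w^y)$ equals $U$ on $A$ and $m^0(iy)$ outside $A$. As $c^A$ vanishes outside $F$, we have $H(w^y)=iy$ outside $F$. By \eqref{zero}, $w^y\to-S(U1_A)$ and $G(w^y)\to U1_A$ pointwise, so $H(w^y)\to0$ on $F$.

Apply Proposition \ref{upper} to $w^1=\omega^A(iy)$ and $w^2=w^y$. The function $e$ is supported in $F$ and tends to zero with $y$. Let us check that $\xi$ is summable for fixed $y>0$. The function $v=\sqrt{\Im m^A(iy)\,\Im m^0(iy)}$ is bounded by $1$ and bounded away from zero. By \eqref{Im} and the Cauchy--Schwarz inequality, $qv\ge y+S_0v$ outside $F$. So there is $\theta<1$ with $S_0v\le\theta qv$ outside $F$. Let $T$ be the restriction of the matrix $q^{-1}S_0$ to $V\setminus F$. Then $Tv\le\theta v$ and, by the symmetry of $S_0$,
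$$
\sum_{V\setminus F}qv\,Tf\le\theta\sum_{V\setminus F}qv\,f\qquad\text{for }f\ge0.
$$
By \eqref{point}, $\xi\le T\xi+\zeta$ on $V\setminus F$, where $\zeta\ge0$ is finitely supported. Since $\xi$ is bounded, $\xi\le\sum_{n\ge0}T^n\zeta$ there. This function is summable, because $qv\ge y$.

We may therefore take $\chi=1_\Lambda$ in \eqref{cacc} and let the finite set $\Lambda$ increase to $V$, for then $\mathcal E_\xi(1_\Lambda)\to0$. We obtain
$$
\frac12\sum\xi^4\le\sum e\xi\le2\sum_Fe.
$$
The right side tends to zero with $y$, which proves \eqref{finite}.

\smallskip
\emph{Step 4: conclusion.} Since $\beta=SU$, we have $c^{V\setminus A}=-c^A$. Thus $\nu^{V\setminus A}$ is the reflection of $\nu^A$, and $m^{V\setminus A}(iy)=-\overline{m^A(iy)}$. Let $\mathcal A$ be the set of subsets of $V$ which contain $o$, with the product topology. By \eqref{finite}, $m^A_o(iy)$ tends to $U_o>0$ if $A\in\mathcal A$ is finite, and to $0$ if $A\in\mathcal A$ is cofinite. Both kinds of sets are dense in the compact metrizable space $\mathcal A$.

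For fixed $y>0$, the map $A\mapsto m^A_o(iy)$ is continuous. Indeed, if $A_n\to A$, then for each $j$ we have $\nu^{A_n}_j=\nu^A_j$ for large $n$. Every pointwise limit point of $\omega^{A_n}(iy)$ is bounded, has imaginary part at least $y$, and solves the equation for $\nu^A$. By uniqueness it is $\omega^A(iy)$.

It follows that for each $t\in\{0,U_o\}$ and each $n\ge1$, the set
$$
\{A\in\mathcal A\colon|m^A_o(iy)-t|<1/n\ \text{ for some }y\in(0,1/n)\}
$$
is open and dense. By Baire's theorem some $A$ belongs to all these sets. For this $A$, both $0$ and $U_o$ are limit points of $m^A_o(iy)$ as $y\downarrow0$. So (c) fails.
\end{proof}

\begin{cor}
Assume that the graph of $S$ is a Cayley graph of a finitely generated group. Then the conditions of Theorem \ref{iff} hold if and only if the group has polynomial growth of degree at most four. In particular, they hold on $\mathbb Z^d$ if and only if $d\le4$.
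\end{cor}

\begin{proof}
By Gromov's theorem in the form of \cite{DW}, and since the growth degree of a nilpotent group is an integer, the balls satisfy either $|B_r|\le Cr^4$ or $|B_r|\ge cr^5$ for all $r\ge1$. In the first case \eqref{logcut}, with $|j|$ the word length, has $E(h)\le C(\log R)^{-3}$. In the second, Varopoulos's Sobolev inequality \cite[Chapter VI]{VSC} gives $\|h\|_{20}\le CE(h)^{1/4}$ for finitely supported $h$, so that $\Capa_0(o)>0$.
\end{proof}

\subsection{Noncommutative Pick functions at a semicircular family}
If $s$ is a semicircular variable in a tracial W${}^*$-probability space with trace $\tau$, then $\tau(f(s+iy))$ converges as $y\downarrow0$ for every analytic $f\colon\mathbb C^+\to\mathbb C^+$. This follows from the Nevanlinna representation of $f$ and the continuity of the Cauchy transform of $s$. On a tree the mechanism above becomes explicit, and shows that the statement has no analogue for noncommutative functions.

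\begin{prop}
There are a Hilbert space $\mathcal H$, a unit vector $\zeta\in\mathcal H$, and bounded operators $c=c^*$ and $a_1,\dots,a_4\ge\frac12$ on $\mathcal H$ with the following property. The noncommutative function
$$
f(Z)=(\zeta^*\otimes1)\Big(c\otimes1-\sum_{p=1}^4a_p\otimes Z_p\Big)^{-1}(\zeta\otimes1)
$$
has positive imaginary part whenever all $\Im Z_p>0$, but for free standard semicircular variables $s_1,\dots,s_4$, the function $\tau(f(s_1+iy,\dots,s_4+iy))$ is bounded and has no limit as $y\downarrow0$.
\end{prop}

\begin{proof}
Let $V$ be the $3$-regular tree, $\mathcal H=\ell^2(V)$ and $\zeta=1_{\{o\}}$. Colour the edges properly with three colours, and let $T_1,T_2,T_3$ be the corresponding permutation matrices. Let $(\epsilon_{pr})$ be a $4\times3$ matrix of signs whose columns are orthogonal and have sum zero. Put $a_p=2+\frac12\sum_r\epsilon_{pr}T_r$. Then $a_p\ge\frac12$, which gives the assertion on $\Im f$. Moreover,
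$$
\sum_pa_p=8,\qquad\sum_pa_pba_p=16b+\sum_rT_rbT_r.
$$
On diagonal operators, the last map is the band variance $S=16I+T_1+T_2+T_3$. It satisfies $S1=19$, whereas its norm on $\ell^2(V)$ is $16+2\sqrt2<19$. Let $c\in\ell^\infty(V)$ be real and let $\nu_j$ be the point mass at $c_j$. The equation for the Cauchy transform of the $B(\mathcal H)$-valued semicircular $\sum_pa_p\otimes s_p$ has a unique solution in the lower half-plane \cite{HRS}. So that solution is diagonal, and
$$
\tau(f(s_1+iy,\dots,s_4+iy))=-m_o(8iy).
$$

Choose $\alpha>\eta>0$ with $\alpha^2-\eta^2=1/19$ and $(\alpha+\eta)^2(16+2\sqrt2)<1$. For $\sigma\in\{-1,1\}^V$ with $\sigma_o=1$, put
$$
m^\pm=\alpha\sigma\pm\eta,\qquad w^\pm=-Sm^\pm,\qquad c=-\alpha(19\sigma+S\sigma).
$$
Since $1/m^\pm=19m^\mp$, we have $G(w^\pm)=m^\pm$, $H(w^\pm)=0$ and $\ell(w^\pm)=(m^\pm)^2\le(\alpha+\eta)^2$. If $\sigma=\mp1$ outside a finite set, then $\ell(w^\pm)=(\alpha-\eta)^2<1/19$ outside that set. Lemma \ref{julia}, with $\varphi=1$, then gives $m_o(iy)\to\alpha\pm\eta$. The argument of Step 4 above provides a $\sigma$ for which both $\alpha+\eta$ and $\alpha-\eta$ are limit points of $m_o(iy)$.
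\end{proof}

\end{document}
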